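\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Res}{\mathcal R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Higher dimensional Scherk's hypersurfaces with arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F. Pacard has constructed $(n-1)$-periodic embedded minimal hypersurfaces of $\R^{n+1}$, $n\geq 3$, with four hyperplanar ends which make a small angle. We remove the restriction on the angle: over every flat torus and for every angle, there are infinitely many smooth embedded minimal hypersurfaces with four such ends which are not cylinders. For each angle, the full lattice of periods can be prescribed in a nonempty open set of lattices, and this set is dense when $n\geq 4$. We also show that, contrary to what was expected, Pacard's own family over a rectangular torus cannot be continued to all angles.
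\end{abstract}

\section{Introduction}

Let $\T:=\R/2\pi\Z$. For each $\theta\in(0,\pi/2)$, Scherk's second surface is the minimal surface $S\subset\R^2\times\T$ with equation
\begin{equation}
\cos^2\theta\,\cosh\left(\frac{x}{\cos\theta}\right)-\sin^2\theta\,\cosh\left(\frac{z}{\sin\theta}\right)=\cos t .
\label{eq:scherk}
\end{equation}
It desingularizes two planes meeting at the angle $2\theta$. These surfaces are very rigid. With the catenoid, they are the only connected properly embedded minimal surfaces of $\R^3$ with the area growth of two planes. This was proved by W. Meeks and M. Wolf \cite{MW} when the symmetry group is infinite, and the general case is treated in a recent preprint of Y. Bi \cite{Bi}.

We study the corresponding objects in $\R^{n+1}$. Throughout, $n\geq3$ and $m:=n-1$. A point of $\R^{n+1}$ is written $(X,Y)$, with $X=(x,z)\in\R^2$ and $Y\in\R^m$.

\begin{definition}
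Let $T=\R^m/\Lambda$ be a flat torus. A \emph{Scherk hypersurface of angle $\theta$ over $T$} is a smooth, connected, two-sided, properly embedded minimal hypersurface of $\R^2\times T$ with the following properties. It is invariant under $x\mapsto -x$ and under $z\mapsto -z$. For some $c\in\R$, it consists, outside a compact set, of four normal graphs over the four ends of
\[
\{\,|z|=\tan\theta\,|x|+c\,\},
\]
for functions which decay exponentially with all their derivatives. It is \emph{primitive} if the group of translations preserving its lift to $\R^{n+1}$ is exactly $\{0\}\times\Lambda$.
\label{de:1}
\end{definition}

To our knowledge, three constructions were available so far.

\medskip
{\bf (i) - Cylinders~:} The product of a Scherk surface with $\R^{n-2}$ exists for all angles. It is not primitive, and we regard it as trivial.

\medskip
{\bf (ii) - Small angles~:} By joining two parallel hyperplanes with one small catenoidal neck per period, F. Pacard \cite[Theorem 1]{Pac} obtained a family $(S_\e)_{\e\in(0,\e_0)}$ of Scherk hypersurfaces whose angle is of order $\e^{n-1}$. Near these, the moduli space is a $1$-dimensional fibration over the moduli space of flat tori. After his theorem, he states the expectation that this fibration extends to all angles.

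\medskip
{\bf (iii) - The right angle~:} For $\theta=\pi/4$, J. Choe and J. Hoppe \cite{CH} obtained a periodic example by solving a Dirichlet problem over a rectangular cell and reflecting the solution. It contains $P\times\ell$ for each wall $P$ of a rectangular grid of $\R^m$ and for each of the two asymptotic lines $\ell\subset\R^2$. Where two walls cross, these planes span $\R^{n+1}$, so this example is not a smooth submanifold at such points.

\medskip
Our main result gives smooth nontrivial examples for all angles and in all dimensions~:

\begin{theorem}
Assume that $n\geq3$. There is an open set $\mathcal U$ of pairs $(\Lambda,\theta)$, where $\Lambda$ is a lattice of $\R^{n-1}$ and $\theta\in(0,\pi/2)$, such that~:
\begin{enumerate}
\item[(i)] For all $(\Lambda,\theta)\in\mathcal U$, there is a primitive Scherk hypersurface of angle $\theta$ over $\R^{n-1}/\Lambda$, invariant under $Y\mapsto-Y$. It belongs to a smooth family of such hypersurfaces, parameterized by all lattices and angles close to $(\Lambda,\theta)$.
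\item[(ii)] For every $\theta\in(0,\pi/2)$, the set $\mathcal U_\theta:=\{\Lambda:(\Lambda,\theta)\in\mathcal U\}$ is nonempty and invariant under similarities. If $n\geq4$, it is dense in the space of lattices.
\end{enumerate}
Moreover, for every flat torus $T^{n-1}$ and every $\theta\in(0,\pi/2)$, there are infinitely many Scherk hypersurfaces of angle $\theta$ over $T^{n-1}$ whose lifts to $\R^{n+1}$ are pairwise non similar and have discrete translation groups. In particular, none of them is a cylinder.
\label{th:1}
\end{theorem}

Thus the local structure found by Pacard, a fibration over flat tori with the angle as fiber coordinate, occurs at every angle. Our hypersurfaces are not obtained by continuing his family. In fact, such a continuation is in general impossible. We say that a path of Scherk hypersurfaces is continuous if $\theta$ and $c$ vary continuously, if the hypersurfaces vary continuously in the smooth topology on compact sets (with multiplicity one), and if the compact set and the decay estimates of Definition~\ref{de:1} are locally uniform.

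\begin{theorem}
Assume that $n\geq3$ and that $T^{n-1}$ is rectangular. There is $\theta_*<\pi/2$ such that, for all $\e$ small enough, any Scherk hypersurface which can be joined to Pacard's hypersurface $S_\e$ by a continuous path of Scherk hypersurfaces over $T^{n-1}$ has angle at most $\theta_*$.
\label{th:2}
\end{theorem}

The hypersurfaces in the last assertion of Theorem~\ref{th:1} are finite covers of those in (i). We do not know whether every torus carries a primitive example of every angle, nor whether $\mathcal U_\theta$ is dense when $n=3$. Pacard also constructs hypersurfaces with fewer than $n-1$ periods. These have no angle and are not considered here.

\medskip
Here is the strategy for Theorem~\ref{th:1}. We bifurcate from the cylinder by slowly modulating the position of the holes of $S$. The difficulty is to prove that the bifurcating solutions exist for an \emph{open} set of lattices. This requires a matrix of fourth order coefficients to be invertible, and we have no explicit formula for it. For long waves, however, scale invariance shows that the modulation is governed by the explicit energy $-\sigma/|K|$, where $K$ is the local wave vector of the holes and $\sigma>0$. The Hessian of this energy has a null cone, on which its third derivative does not vanish. Each wave is therefore almost in resonance with its second harmonic, and this makes the diagonal of the matrix dominant. To obtain a dense set of lattices, we use one more wave than is needed to span $\R^m$.

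The use of Bloch waves to find bifurcations of periodic surfaces goes back at least to the work of R. Mazzeo and F. Pacard on nodoids \cite{MP}. The effective energy is an averaged Lagrangian in the sense of G. Whitham, and our approximate solutions are Stokes expansions \cite{Whi}. The proof of Theorem~\ref{th:2} uses the classical idea that nodal properties persist along a branch of solutions \cite{Rab}, together with a flux argument as in \cite{MW} and the sheeting theorem of R. Schoen and L. Simon \cite{SS}.

\section{Definitions and notations}

The angle $\theta$ is fixed until the end of \S 5, and so is a H\"older exponent $\alpha\in(0,1)$.

\medskip
{\bf Frequencies~:} We set $k:=(1,0,\ldots,0)\in\R^m$. We write $\zeta=(\tau,\zeta')\in\R\times\R^{m-1}$ and
\[
q(\zeta):=|\zeta|^2-3\,(k\cdot\zeta)^2=|\zeta'|^2-2\tau^2 .
\]
The dual of a lattice $\Lambda$ is $\Lambda^*:=\{\zeta:\zeta\cdot\Lambda\subset2\pi\Z\}$. The torus $\T^N$ carries its invariant probability measure, and $e_1,\ldots,e_N$ is the standard basis of $\Z^N$.

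\medskip
{\bf Cylinders~:} If $k\in\Lambda^*$, we define the connected minimal hypersurface
\[
M:=\{(X,Y)\in\R^2\times\R^m/\Lambda\ :\ (X,k\cdot Y)\in S\}.
\]
On $S$ or on $M$, we denote by $\nu$ the unit normal, by $A=-d\nu$ the shape operator, and by $J:=-\Delta-|A|^2$ the Jacobi operator.

\medskip
{\bf Symmetries~:} The group $\Gamma$ generated by $x\mapsto-x$ and $z\mapsto-z$ preserves $\nu$ and permutes the four ends simply transitively. \emph{All functions on $S$ or $M$ are assumed to be $\Gamma$-invariant.}

\medskip
{\bf Weighted spaces~:} Let $r$ be a smooth positive function on $S$, even in $t$, which on each end is the arclength coordinate along the asymptotic half line of $\R^2$. We set $\mathcal C^{j,\alpha}_\delta:=e^{-\delta r}\,\mathcal C^{j,\alpha}$. Let $0<\delta\leq1/2$. In the case of $M$, assume also that $\delta<|\zeta|$ for all $\zeta\in\Lambda^*\setminus\{0\}$. Then
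\begin{equation}
J:\R\oplus\mathcal C^{2,\alpha}_\delta\longrightarrow\mathcal C^{0,\alpha}_\delta\quad\mbox{is Fredholm of index }0 .
\label{eq:fred}
\end{equation}
Indeed, by the theory of elliptic operators on manifolds with cylindrical ends \cite{LM}, $J$ is Fredholm for the weights $\pm\delta$. The two indices are opposite by duality. They differ by $2$, which accounts for the solutions $1$ and $r$ of the limit equation on the single end modulo $\Gamma$. So the index on $\mathcal C^{2,\alpha}_\delta$ is $-1$, which gives (\ref{eq:fred}). By Green's formula, the range in (\ref{eq:fred}) is the annihilator of the kernel. The same statements hold for functions on $M$ which are even under $Y\mapsto-Y$.

\section{Hypersurfaces close to a cylinder over Scherk's surface}

\subsection{Scherk's surface}

On each end of $S$, $(r,t)$ are coordinates in which the metric is $dr^2+dt^2+\mathcal O(e^{-r})$ and $A=\mathcal O(e^{-r})$, with all derivatives. We set
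\[
Z:=\nu\cdot\del_t=\mathcal O(e^{-r}),\qquad \sigma:=\int_SZ^2>0 .
\]
The function $Z$ is a Jacobi field and is odd in $t$.

We recall a theorem of S. Montiel and A. Ros \cite{MR}. If a nonconstant holomorphic map $\nu$ from a compact Riemann surface to $S^2$ has all its branch values on a great circle, then the solutions of $\Delta u+|\nabla\nu|^2u=0$ are the linear functions of $\nu$.

The Gauss map of $S$ is a conformal diffeomorphism onto the sphere with four points of the equator removed. The theorem therefore applies to the compactification of each cover of $S$ in which $t$ is taken modulo $2\pi j$, $j\geq1$. Bounded Jacobi fields extend across the punctures, and we get~:

\begin{lemma}
On $S$ and on each of these covers, the bounded $\Gamma$-invariant Jacobi fields are the multiples of $Z$.
\label{le:MR}
\end{lemma}

\subsection{The mean curvature operator}

Given $\xi_1,\ldots,\xi_N\in\R^m$, we define on $\T^N$ the vector valued operator $D:=\sum_j\xi_j\,\del_{y_j}$. Let $\phi$ be a function on $\T^N$. Let $w$ be a small function on $S\times\T^N$ which converges exponentially to a constant, with its derivatives, as $r\to\infty$. Near $S\times\T^N$ we define
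\[
F(p+\varrho\,\nu(p),y):=\varrho-w(p,y),
\]
and we set $\tilde F(X,t,y):=F(X,t+\phi(y),y)$. We will use the hypersurfaces
\begin{equation}
\Sigma(w,\phi):=\{(X,Y)\in\R^{n+1}:\ \tilde F(X,\,k\cdot Y,\,\xi_1\cdot Y,\ldots,\xi_N\cdot Y)=0\}.
\label{eq:Sigma}
\end{equation}
The mean curvature of $\Sigma(w,\phi)$ is given by $H:=\mathcal D\cdot(\mathcal D\tilde F/|\mathcal D\tilde F|)$, where $\mathcal D:=(\nabla_X,\,k\,\del_t+D)$. We regard $H$, restricted to $\{\tilde F=0\}$, as a function of $(p,y)\in S\times\T^N$.

On $\{F=0\}$, the gradient of $F$ in $(X,t)$ is $\mathbf n=(\mathbf n_X,\mathbf n_t)=\nu-(I-wA)^{-1}\nabla w$. Let $\delta_0$ be the Dirac mass and let $K:=k+D\phi$. In the coordinates $(p,y)$, the area element $\delta_0(\tilde F)\,|\mathcal D\tilde F|\,dX\,dt\,dy$ has density
\[
\mathcal L(p,w,\nabla w,Dw,K):=\det(I-wA)\,\sqrt{|\mathbf n_X|^2+|\mathbf n_t\,K-Dw|^2}.
\]
The point of this parameterization is that $\phi$ only appears through $K$. We set
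\[
\A(w,\phi):=\int_{\T^N}\int_S(\mathcal L-1).
\]
A variation $(\dot w,\dot\phi)$ changes $\tilde F$ by $-\dot w+\mathbf n_t\dot\phi$. So the first variation formula reads
\begin{equation}
d\A_{(w,\phi)}(\dot w,\dot\phi)=\int_{\T^N}\int_S\det(I-wA)\,H\,(\dot w-\mathbf n_t\,\dot\phi).
\label{eq:first}
\end{equation}
There is no term at infinity, since $\mathbf n_t$ and the derivatives of $w$ decay exponentially.

To first order at $(0,0)$, the normal displacement is $w-Z\phi$. Assume that it has the form $u(p)\,e^{il\cdot y}$, and let $\zeta=(\tau,\zeta')$ be the frequency $l\cdot\xi:=\sum l_j\xi_j$. Then the linearization of $H$ is $(J_\zeta u)\,e^{il\cdot y}$, where
\[
J_\zeta:=e^{-i\tau t}\,J\,e^{i\tau t}+|\zeta'|^2 .
\]

Finally, on the ends, $\mathcal L$ differs by $\mathcal O(e^{-r})$, with all derivatives, from
\begin{equation}
\mathcal L^\infty=\sqrt{1+(\del_rw)^2+|\del_tw\,K+Dw|^2}.
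\label{eq:flat}
\end{equation}

\subsection{Linear analysis}

In this subsection functions are complex valued. On the ends, $J_\zeta$ is equal to $-\del_r^2-(\del_t+i\tau)^2+|\zeta'|^2$ up to terms which are $\mathcal O(e^{-r})$. Hence, for $\zeta\notin\Z k$, the self-adjoint operator $J_\zeta:H^2(S)\to L^2(S)$ has positive essential spectrum and is Fredholm of index $0$. We define the \emph{resonant set}
\[
\Res:=\{\zeta\in\R^m\setminus\Z k\ :\ J_\zeta\mbox{ is not injective on }H^2(S)\}.
\]
It is closed in $\R^m\setminus\Z k$. It is invariant under $\zeta\mapsto-\zeta$, under $\zeta\mapsto\zeta+k$, and under rotations of $\zeta'$. We will also use the following properties.
\begin{enumerate}
\item[(R1)] On $\Res$ we have $|\zeta'|\leq\sup|A|$. For each $\tau$, only countably many values of $|\zeta'|$ occur. Indeed, $-|\zeta'|^2$ is an eigenvalue of $J_{(\tau,0)}$.
\item[(R2)] A real analytic arc in $\R^m\setminus\Z k$ either lies in $\Res$, or meets $\Res$ for a discrete set of parameters. This is the analytic Fredholm theorem.
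\item[(R3)] $\Res\cap\Q k=\emptyset$. This follows from Lemma~\ref{le:MR}, applied to $e^{i\tau t}u$ for $u$ in the kernel.
\end{enumerate}

We now describe $\Res$ near $0$. For $|\zeta|<1/4$ we set
\[
\mathcal E_\zeta:=\{c\,e^{-|\zeta|r}+v\ :\ c\in\C,\ v\in\mathcal C^{2,\alpha}_{1/2}(S)\},\qquad\mathcal F:=\mathcal C^{0,\alpha}_{1/2}(S).
\]
We denote by $\mathcal E^\perp_\zeta$ the subspace where $\int_SwZ=0$. Norms, continuity and analyticity in $\mathcal E_\zeta$ always refer to the pair $(c,v)$. Separation of variables on the ends shows that, for $0<|\zeta|<1/4$, the $H^2$ kernel of $J_\zeta$ coincides with its kernel in $\mathcal E_\zeta$.

\begin{lemma}
For $\zeta$ small and $f\in\mathcal F$, there is a unique $w=G_\zeta f\in\mathcal E_\zeta^\perp$ such that $J_\zeta w-f\in\C Z$. The operator $G_\zeta$ is norm continuous in $\zeta$. For $\eta\neq0$ and $\epsilon\geq0$, $G_{\epsilon\eta}$ is real analytic in $(\epsilon,\eta)$, up to $\epsilon=0$.
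\label{le:G}
\end{lemma}
{\bf Proof~:} The limit operator on the ends annihilates $e^{-|\zeta|r}$. So $J_\zeta e^{-|\zeta|r}$ is the product of $e^{-|\zeta|r}$ with a polynomial in $(\zeta,|\zeta|)$ whose coefficients are $\mathcal O(e^{-r})$. It follows that the operator
\[
(c,v,\mu)\longmapsto\Big(J_\zeta w-\mu Z,\ \int_SwZ\Big)\in\mathcal F\times\C,\qquad w=c\,e^{-|\zeta|r}+v,
\]
depends on $\zeta$ in the stated way. At $\zeta=0$ it has index $0$ by (\ref{eq:fred}). It is also injective there: if $Jw=\mu Z$, integration against $Z$ gives $\mu=0$, and then $w=0$ by Lemma~\ref{le:MR} and the condition $\int_S wZ=0$. It is thus invertible for small $\zeta$. \hfill$\Box$

\medskip
{\bf Waves~:} A \emph{wave} of frequency $\zeta$ is a triple $U=(\zeta,w,P)$ with $w\in\mathcal E^\perp_\zeta$ and $P\in\C^m$. Waves of the same frequency are added in the obvious way. A wave stands for the increment $(w,\nabla w,i\zeta w,P)$ of the last four arguments of $\mathcal L$.

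Given $j\geq2$ waves whose frequencies add up to $0$, we evaluate the $j$-th derivative of $\mathcal L$ at $(p,0,0,0,k)$ on their increments and integrate over $S$. The result is denoted by $\A_j(U_1,\ldots,U_j)$. A Fourier mode $(w_l,\phi_l)\,e^{il\cdot y}$ defines the wave $(\zeta,w_l,i\phi_l\zeta)$, with $\zeta=l\cdot\xi$. The $j$-th derivative $\A^{(j)}$ of $\A$ at $0$, evaluated on modes $l_1,\ldots,l_j$, is given by $\A_j$ if $l_1+\ldots+l_j=0$, and vanishes otherwise.

Formula (\ref{eq:flat}) has three consequences.
\begin{enumerate}
\item[(W1)] $\A_j$ is bounded on bounded sets and is continuous in all the data, including at zero frequencies. Indeed, each nonconstant monomial in the Taylor expansion of $\mathcal L^\infty$ contains at least two factors among $\nabla w$ and $Dw$, and no undifferentiated $w$. These factors are continuous with values in $L^2\cap L^\infty$, because $|\zeta|\,e^{-|\zeta|r}$ tends to $0$ in this space as $\zeta\to0$. Dominated convergence applies to $\mathcal L-\mathcal L^\infty$.

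\item[(W2)] The quadratic part of $\mathcal L^\infty$ does not involve $P=K-k$. So the terms of $\A_2$ which involve $P$ have coefficients $\mathcal O(e^{-r})$. In particular,
\[
\A_2((\zeta,w,P),(-\zeta,v,0))=\int_S(J_\zeta w+\mathbf f_\zeta\cdot P)\,v ,
\]
where $\mathbf f_\zeta\in\mathcal F^m$ is affine in $\zeta$.

\item[(W3)] We have $\A_3(U,U',(\zeta,v,0))=\int_Sfv$, where $f$ is bounded in $\mathcal F$ when $U$ and $U'$ are bounded. Indeed, the cubic part of $\mathcal L^\infty$ is $\del_tw\,P\cdot(\del_tw\,k+Dw)$. After an integration by parts in $t$, each of its contributions to $f$ contains a $t$-derivative of the function in $U$ or in $U'$, and $\del_t$ annihilates the slowly decaying part of that function.
\end{enumerate}
We set $U(\zeta,P):=(\zeta,-G_\zeta(\mathbf f_\zeta\cdot P),P)$. For given $\zeta$ and $P$, this is the only wave such that
\begin{equation}
\A_2(U(\zeta,P),(-\zeta,v,0))=0\qquad\mbox{for all }v\in\mathcal E_\zeta^\perp .
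\label{eq:orth}
\end{equation}
Its complex conjugate is $U(-\zeta,\bar P)$. The next computation is the key to the construction.

\begin{lemma}
Let $P\in\R^m$ and $U=U(0,P)$. Then
\[
\A_2(U,U)=\sigma\,q(P),\qquad\A_3(U,U,U)=-12\,\sigma\,(k\cdot P)^3-9\,\sigma\,(k\cdot P)\,q(P).
\]
\label{le:W}
\end{lemma}
{\bf Proof~:} For a constant vector $K$ close to $k$, the surface $\{(X,t):(|K|X,t)\in S\}$ is the normal graph over $S$ of a function $w_K\in\mathcal E_0$, which depends smoothly on $K$. This function is even in $t$, so $w_K\in\mathcal E_0^\perp$. The hypersurface $\{(X,Y):(|K|X,K\cdot Y)\in S\}$ is similar to the cylinder over $S$, hence minimal. This says that $w_K$ is a critical point on $\mathcal E_0$ of
\[
w\longmapsto\int_S(\mathcal L(p,w,\nabla w,0,K)-1).
\]
Let $\mathcal W(K)$ be the critical value.

Differentiating the critical point equation at $K=k$, we see that the wave $(0,\del_Pw_K,P)$ satisfies (\ref{eq:orth}), so it is equal to $U$. The chain rule then gives
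\[
\del_P^2\mathcal W(k)=\A_2(U,U),\qquad\del_P^3\mathcal W(k)=\A_3(U,U,U),
\]
since the terms containing $\del_P^2w_K$ or $\del_P^3w_K$ vanish by criticality and by (\ref{eq:orth}).

Criticality also gives $\nabla\mathcal W=\int_S\del_K\mathcal L$, that is,
\[
\nabla\mathcal W(K)=K\int_{\R^2\times\T}\frac{\delta_0(F)\,(\del_tF)^2}{\sqrt{|\nabla_XF|^2+|K|^2(\del_tF)^2}}\;dX\,dt .
\]
This integral does not depend on the choice of the function $F$ defining the graph of $w_K$. We take $F=F_0(|K|X,t)$, where $F_0$ defines $S$, and change the variable $X$. We find $\nabla\mathcal W=\sigma K/|K|^3$, hence $\mathcal W(K)=\sigma-\sigma/|K|$. Its second and third derivatives at $k$ in the direction $P$ are $\sigma(|P|^2-3(k\cdot P)^2)$ and $\sigma(15(k\cdot P)^3-9(k\cdot P)|P|^2)$, as claimed. \hfill$\Box$

\medskip
For small $\zeta$ we define the real number
\[
d(\zeta):=\A_2(U(\zeta,\zeta),U(-\zeta,\zeta)).
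\]
When $\zeta\neq0$, the wave $U(\zeta,\zeta)=(\zeta,w,\zeta)$ comes from a mode with $\phi_l=-i$. Its normal displacement is $u_\zeta:=w+iZ$.

\begin{proposition}
We have $d(\zeta)=\sigma\,q(\zeta)+\mathcal O(|\zeta|^3)$. A small $\zeta\neq0$ belongs to $\Res$ if and only if $d(\zeta)=0$, and then $\ker J_\zeta=\C u_\zeta$. Near the origin, the equation $d=0$ is equivalent to $|\zeta'|^2=\lambda(|\tau|)$, where $\lambda$ is real analytic on an interval $[0,\tau_0)$ and
\[
\lambda(\tau)=2\tau^2+\mathcal O(\tau^3).
\]
At its nonzero solutions, $\del d/\del|\zeta'|\neq0$.
\label{pr:disp}
\end{proposition}
{\bf Proof~:} By (\ref{eq:orth}), $\epsilon^{-2}d(\epsilon\eta)=\A_2(U(\epsilon\eta,\eta),(-\epsilon\eta,0,\eta))$. By (W2) and Lemma~\ref{le:G}, this is analytic in $(\epsilon,\eta)$ up to $\epsilon=0$, for $\eta\neq0$. By Lemma~\ref{le:W}, its value at $\epsilon=0$ is $\sigma q(\eta)$. This proves the expansion.

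Formulas (\ref{eq:first}) and (\ref{eq:orth}) give $J_\zeta u_\zeta=\mu Z$ for some $\mu$, and
\[
d(\zeta)=\int_S(J_\zeta u_\zeta)\,\overline{u_\zeta}=-i\mu\sigma .
\]
By Lemma~\ref{le:G}, the multiples of $u_\zeta$ are the only $u\in\mathcal E_\zeta$ with $J_\zeta u\in\C Z$. This gives the statement on the kernel. It also shows that $d$ only depends on $(\tau,|\zeta'|)$, and that
\begin{equation}
u_\zeta(X,-t)=\overline{u_\zeta(X,t)} .
\label{eq:par}
\end{equation}
Since $d(-\zeta)=d(\zeta)$, the function $d$ is even in $\tau$.

Finally, the expansion implies that $|\zeta'|/|\tau|\to\sqrt2$ as $\zeta\to0$ in $\{d=0\}$. The remaining claims follow from the analytic implicit function theorem, applied to $\tau^{-2}d(\tau,\tau\eta')$ at $\tau=0$, $|\eta'|=\sqrt2$. \hfill$\Box$

\medskip
We take $\tau_0$ so small that $\lambda>0$ on $(0,\tau_0)$ and that the Proposition applies to all the corresponding frequencies.

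\begin{lemma}
The function $\lambda'''$ is not identically zero. There is a countable set $\mathcal Z$ such that, if $\xi=(\tau,\xi')$ with $\tau\in(0,\tau_0)\setminus\mathcal Z$ and $|\xi'|^2=\lambda(\tau)$, then
\[
\Res\cap(\Q\,\xi+\Q\,k)=\{\pm\xi\}+\Z k .
\]
\label{le:nonres}
\end{lemma}
{\bf Proof~:} Fix a unit vector $\omega\in\R^{m-1}$ and let $\xi(\tau):=(\tau,\sqrt{\lambda(\tau)}\,\omega)$. If $\lambda'''\equiv0$, then $\lambda=2\tau^2$. By (R2), the whole ray $\{(\tau,\sqrt2\,\tau\omega):\tau>0\}$ then lies in $\Res$, which contradicts (R1).

Let $b,b_0\in\Q$. The case $b=0$ is covered by (R3), so assume that $b\neq0$. Suppose that the arc $\tau\mapsto b\,\xi(\tau)+b_0k$ lies in $\Res$. Letting $\tau\to0$ and using (R3), we get $b_0\in\Z$. Hence $\lambda(|b|\tau)=b^2\lambda(\tau)$ for small $\tau$. The power series of $\lambda$ has a nonzero term of degree at least $3$, so $|b|=1$. By (R2), each of the other arcs meets $\Res$ for countably many $\tau$. We let $\mathcal Z$ be the set of all these values. \hfill$\Box$

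\subsection{The nonlinear problem}

\begin{definition}
Let $\kappa>0$ be small. A system of frequencies $\xi_j=(\tau_j,\xi_j')$, $1\leq j\leq N$, is \emph{$\kappa$-admissible} if~:
\begin{enumerate}
\item[(A1)] $\kappa<\tau_j<2\kappa$ and $|\xi_j'|^2=\lambda(\tau_j)$ for all $j$, and $\xi_i'\cdot\xi_j'<0$ for $i\neq j$.
\item[(A2)] The vectors $\xi_j$ are linearly independent, and so are the tensors $\xi_j'\otimes\xi_j'$.
\item[(A3)] The vectors $k,\xi_1,\ldots,\xi_N$ generate a lattice $\Lambda^*$ of $\R^m$, and
\[
\Res\cap\Lambda^*=\{\pm\xi_1,\ldots,\pm\xi_N\}+\Z k .
\]
\end{enumerate}
\end{definition}
Such systems will be found in \S 4. Since the $\xi_j$ are small and independent, we have
\begin{equation}
l\cdot\xi\notin\Z k\qquad\mbox{for }l\in\Z^N,\quad0<|l|:=\textstyle\sum|l_j|\leq4 .
\label{eq:short}
\end{equation}
We set $\Psi_j:=2\kappa^{-1}\,\mathrm{Re}\,(u_{\xi_j}e^{iy_j})$ and $\mathbf 1:=(1,\ldots,1)\in\R^N$.

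\begin{proposition}
Assume that $\kappa$ is small enough and that $(\xi_j)$ is $\kappa$-admissible. There are linear maps $g_s=I+s^2\dot g$ of $\R^m$ which fix $k$, and pairs $(w,\phi)$ which depend smoothly on $s$ near $0$ and on $a$ near $\mathbf 1$ and vanish at $s=0$, such that the following holds when (\ref{eq:Sigma}) is used with the frequencies $g_s\xi_j$.
\begin{enumerate}
\item[(i)] $\Sigma(w,\phi)$ is invariant under $Y\mapsto-Y$, and $w-Z\phi=s\sum a_j\Psi_j+\mathcal O(s^2)$.
\item[(ii)] $H=s^3h(a)+\mathcal O(s^4)$, where $h(a)$ only contains modes with $|l|\leq3$.
\item[(iii)] The map $a\mapsto\big(\int_{\T^N}\int_Sh(a)\,\Psi_j\big)_{j}\in\R^N$ has a nondegenerate zero at $a=\mathbf 1$.
\end{enumerate}
\label{pr:approx}
\end{proposition}
{\bf Proof~:} We set $\eta_j:=\xi_j/\kappa$. These vectors are bounded, $k\cdot\eta_j\in(1,2)$ and $q(\eta_j)=\mathcal O(\kappa)$. For $i\neq j$, (A1) gives $|q(\eta_i\pm\eta_j)|\geq4-\mathcal O(\kappa)$. By Proposition~\ref{pr:disp}, (A3) and (\ref{eq:short}), we obtain
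\begin{equation}
\kappa^{-2}\,|d(\xi_i\pm\xi_j)|\geq\sigma\quad(i\neq j),\qquad\qquad0<\kappa^{-2}\,|d(2\xi_j)|\leq C\kappa .
\label{eq:div}
\end{equation}
Here and in Steps 1 and 2, the constants do not depend on $\kappa$ or on the system.

\medskip
{\bf Step 1 :} We construct the first two terms of an expansion. Let $\mathcal P$ be the space of real pairs $\sum_{|l|\leq2}(w_l,\phi_l)\,e^{il\cdot y}$ with $w_l\in\mathcal E^\perp_{l\cdot\xi}$ and $\phi_0=0$. We identify modes with the corresponding waves. We set $U_j:=U(\xi_j,\eta_j)$ and
\[
\mathbf u_1:=\sum_ja_j\,(U_j\,e^{iy_j}+\overline{U_j}\,e^{-iy_j})\in\mathcal P .
\]
Its component $\phi$ is $2\kappa^{-1}\sum a_j\sin y_j$, and its normal displacement is $\sum a_j\Psi_j$. We look for $\mathbf u_2=\sum V_l\,e^{il\cdot y}\in\mathcal P$, where $l$ runs over the vectors $\pm e_i\pm e_j$ (including $0$ and $\pm2e_j$), such that
\begin{equation}
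\A^{(2)}(\mathbf u_2,\mathbf v)+\tfrac12\,\A^{(3)}(\mathbf u_1,\mathbf u_1,\mathbf v)=0\qquad\mbox{for all }\mathbf v\in\mathcal P .
\label{eq:u2}
\end{equation}
Fix such an $l$ and let $\zeta=l\cdot\xi$. For a mode $Ve^{-il\cdot y}$, set
\[
\Theta_l(V):=\tfrac12\,\A^{(3)}(\mathbf u_1,\mathbf u_1,Ve^{-il\cdot y}),\qquad\gamma_l:=\Theta_l(U(-\zeta,\zeta/\kappa)).
\]
By (W3), $\Theta_l((-\zeta,v,0))=\int_Sf_l\,v$ for some $f_l\in\mathcal F$. By (W1) and (W3), $f_l$ and $\gamma_l$ are quadratic in $a$ with bounded coefficients. Using (\ref{eq:orth}) and (\ref{eq:div}), we find that (\ref{eq:u2}) has the unique solution
\[
V_l=(\zeta,-G_\zeta f_l,0)-\frac{\kappa^2\,\gamma_l}{d(\zeta)}\;U(\zeta,\zeta/\kappa),
\]
where the last term is omitted when $l=0$.

The symmetry $Y\mapsto-Y$ acts by $(w,\phi)\mapsto(w(X,-t,-y),-\phi(-y))$. It preserves $\A$ and $\mathcal P$. It fixes $\mathbf u_1$ by (\ref{eq:par}), hence it fixes $\mathbf u_2$ by uniqueness.

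These definitions still make sense when the $\xi_j$ are slightly moved off $\Res$, and they depend smoothly on the $\xi_j$. The terms $\A^{(2)}(\mathbf u_1,\mathbf u_2)$ and $\A^{(3)}(\mathbf u_1,\mathbf u_1,\mathbf u_1)$ vanish, since their modes cannot add up to $0$. So Taylor's formula and (\ref{eq:u2}) give
\begin{equation}
\A(s\mathbf u_1+s^2\mathbf u_2)=s^2\sum_j\kappa^{-2}d(\xi_j)\,a_j^2+s^4\,\mathcal Q(a)+\mathcal O(s^5),
\label{eq:exp}
\end{equation}
where
\begin{align*}
\mathcal Q(a)&=\tfrac1{24}\,\A^{(4)}(\mathbf u_1,\mathbf u_1,\mathbf u_1,\mathbf u_1)+\tfrac14\,\A^{(3)}(\mathbf u_1,\mathbf u_1,\mathbf u_2)\\
&=\tfrac1{24}\,\A^{(4)}(\mathbf u_1,\mathbf u_1,\mathbf u_1,\mathbf u_1)-\frac12\sum_l\int_Sf_l\,\overline{G_{l\cdot\xi}f_l}-\frac12\sum_{l\neq0}\frac{\kappa^2\,|\gamma_l|^2}{d(l\cdot\xi)} .
\end{align*}
Four vectors of the form $\pm e_j$ add up to $0$ only if they cancel in pairs. Hence $\mathcal Q(a)=\sum_{i,j}B_{ij}\,a_i^2a_j^2$ for some real symmetric matrix $B$.

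\medskip
{\bf Step 2 :} We claim that $B$ is invertible when $\kappa$ is small. By (W1), Lemma~\ref{le:G} and (\ref{eq:div}), all the terms of $\mathcal Q$ have bounded coefficients, except the terms $l=\pm2e_j$ of the last sum. For these, (W1), Lemma~\ref{le:G} and Lemma~\ref{le:W} give
\[
\gamma_{2e_j}=a_j^2\,\A_3(U_j,U_j,U(-2\xi_j,\eta_j))=a_j^2\,\big(-12\,\sigma\,(k\cdot\eta_j)^3+o(1)\big)
\]
as $\kappa\to0$. By (\ref{eq:div}), we conclude that $|B_{jj}|\geq1/(C\kappa)$, while $|B_{ij}|\leq C$ for $i\neq j$. Since $N\leq m$, the claim follows. From now on $\kappa$ is fixed.

\medskip
{\bf Step 3 :} We now choose $g_s$. The tensors $\xi_j'\otimes\xi_j'$ are independent and $\del d/\del|\zeta'|\neq0$ at each $\xi_j$. So there is an endomorphism $\dot g$ of $k^\perp$, which we extend by $\dot gk=0$, such that
\[
\kappa^{-2}d(g_s\xi_j)=s^2\mu_j+\mathcal O(s^4),\qquad\mu_j:=-2\sum_iB_{ij}.
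\]
We set $(w,\phi):=s\mathbf u_1+s^2\mathbf u_2$, where $\mathbf u_1$ and $\mathbf u_2$ are computed with the frequencies $g_s\xi_j$. Then (i) holds.

For each $j$, the coefficient $H_j$ of $s^j$ in the Taylor expansion of $H$ only contains modes with $|l|\leq j$. Let $\mathbf v=(\dot w,\dot\phi)\in\mathcal P$, with $\dot w$ compactly supported. By (\ref{eq:orth}) and the choice of $g_s$, we have $\A^{(2)}(\mathbf u_1,\mathbf v)=\mathcal O(s^2)$. With (\ref{eq:u2}), this gives $d\A_{(w,\phi)}(\mathbf v)=\mathcal O(s^3)$. The same is true if a constant is added to $\dot\phi$. By (\ref{eq:first}), $H_1$ is orthogonal to all the functions $\dot w-Z\dot\phi$, so $H_1=0$. The same argument then gives $H_2=0$. This proves (ii).

Finally, (\ref{eq:exp}) gives $\A(w,\phi)=s^4E(a)+\mathcal O(s^5)$, where
\[
E(a):=\sum_j\mu_j\,a_j^2+\sum_{i,j}B_{ij}\,a_i^2a_j^2 .
\]
We differentiate this expansion in $a_j$ and compare with (\ref{eq:first}). We find that $\del_{a_j}E=\int_{\T^N}\int_Sh(a)\,\Psi_j$. At $a=\mathbf 1$, the gradient of $E$ vanishes and its Hessian is $8B$. This proves (iii). \hfill$\Box$

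\section{The choice of the lattice}

\begin{proposition}
For all $\kappa$ small enough, $\kappa$-admissible systems exist. If $m\geq3$, the dilates of the corresponding lattices $\Lambda^*$ are dense in the space of lattices.
\label{pr:lattice}
\end{proposition}
{\bf Proof~:} If $m=2$, we take $N=1$ and $\tau_1\in(\kappa,2\kappa)\setminus\mathcal Z$, and we apply Lemma~\ref{le:nonres}.

Assume that $m\geq3$ and take $N=m$. Let $\omega_1,\ldots,\omega_m$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^{m-1}$, so that $\omega_i\cdot\omega_j=-1/(m-1)$ for $i\neq j$. Set
\[
\xi_j^0:=\Big(\tfrac32\kappa,\ \sqrt{\lambda(\tfrac32\kappa)}\ \omega_j\Big).
\]
These vectors are independent, because the $\omega_j$ are affinely independent. The Gram matrix of the $\omega_j\otimes\omega_j$ has entries $1$ on the diagonal and $(m-1)^{-2}<1$ elsewhere, so it is positive definite. Thus (A1) and (A2) hold. Moreover, any $m-1$ of the $\omega_j$ are independent. Apart from the equations $|\xi_j'|^2=\lambda(\tau_j)$, all these conditions are open.

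\medskip
{\bf Step 1 :} Let $L_0$ be any lattice. We claim that some dilates of $L_0$ are generated by $m+1$ vectors arbitrarily close to $k,\xi_1^0,\ldots,\xi_m^0$.

We write these vectors, in a basis of $L_0$, as the columns of an $m\times(m+1)$ matrix. We approximate this matrix by $V/b$, where $V$ is an integer matrix and $b$ is a positive integer. In Smith normal form, $V=R_1\,(V_0\,|\,0)\,R_2$, with $V_0$ diagonal, $R_1\in GL(m,\Z)$ and $R_2\in GL(m+1,\Z)$. For an integer $i\geq1$, set
\[
V_i:=R_1\,\big(i\,(V_0\,|\,0)+(0\,|\,I_m)\big)\,R_2 .
\]
The last $m$ columns of the middle factor form a unipotent triangular matrix. So the columns of $V_i$ generate $\Z^m$. Since $V_i/(ib)\to V/b$ as $i\to\infty$, the claim follows.

We apply to these generators a linear map close to the identity which sends the first one to $k$. We then apply a linear map of $k^\perp$, close to the identity, which restores the equations $|\xi_j'|^2=\lambda(\tau_j)$. This is possible by (A2). We obtain a system $(\xi_j)$ close to $(\xi_j^0)$ which satisfies (A1) and (A2). Together with $k$, it generates a lattice $L$ which, up to a dilation, is as close to $L_0$ as we wish.

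\medskip
{\bf Step 2 :} We obtain (A3) by an arbitrarily small deformation. For $c\in\R^{m-1}$ close to $0$ and a symmetric matrix $Q$ close to $I_{m-1}$, set
\[
g(\tau,\zeta'):=(\tau+c\cdot\zeta',\ Q^{1/2}\zeta'),\qquad Q[\zeta']:=\zeta'\cdot Q\zeta' .
\]
The map $g$ fixes $k$. The system $(g\xi_j)$ satisfies (A1) and (A2) when $(c,Q)$ belongs to
\[
\mathcal C:=\{(c,Q)\ :\ Q[\xi_j']=\lambda(\tau_j+c\cdot\xi_j'),\quad j=1,\ldots,m\}.
\]
By (A2), $\mathcal C$ is a manifold and $(c,Q)\mapsto c$ is a submersion. Its fibers are open subsets of affine spaces with direction $\{\dot Q:\dot Q[\xi_j']=0\mbox{ for all }j\}$. By Baire's theorem, it is enough to show that each $\zeta=(\tau,\zeta')\in L\setminus(\{\pm\xi_1,\ldots,\pm\xi_m\}+\Z k)$ satisfies $g\zeta\notin\Res$ outside a meager subset of $\mathcal C$.

\medskip
\noindent{\em Case 1 :} Assume that $\zeta'\in\R\,\xi_j'$ for some $j$. Since $L$ is a lattice, $\zeta\in\Q\,\xi_j+\Q\,k$. By Lemma~\ref{le:nonres}, it suffices that $\tau_j+c\cdot\xi_j'\notin\mathcal Z$. This only excludes a meager set.

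\medskip
\noindent{\em Case 2 :} Assume that $\zeta'$ lies on none of the lines $\R\,\xi_j'$. The set where $g\zeta\in\Res$ is closed in $\mathcal C$. Suppose that it contains a nonempty open set $O$. By (R1), $Q[\zeta']$ is constant along every curve in $O$ on which $c\cdot\zeta'$ is constant. Using curves in the fibers, we find that $\zeta'\otimes\zeta'=\sum_j\beta_j\,\xi_j'\otimes\xi_j'$, where we may assume that $\beta_1\neq0$. Hence, on $\mathcal C$,
\[
Q[\zeta']=\Phi(c):=\sum_j\beta_j\,\lambda(\tau_j+c\cdot\xi_j').
\]
We can choose vectors $c_1,c_2,c_3$, none of them orthogonal to $\xi_1'$, with
\[
c_1\perp\zeta',\qquad c_2\perp\xi_2',\qquad c_3\perp\xi_3',\ldots,\xi_m' .
\]
Then $\del_{c_1}\Phi=0$ on the projection of $O$, which is open. On this set we get
\[
0=\del_{c_3}\del_{c_2}\del_{c_1}\Phi=\beta_1\,\lambda'''(\tau_1+c\cdot\xi_1')\,\prod_{i=1}^3(c_i\cdot\xi_1').
\]
Since $\lambda$ is analytic, this contradicts Lemma~\ref{le:nonres}. \hfill$\Box$

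\section{The perturbation procedure}

We now prove Theorem~\ref{th:1}. We fix $\kappa$ small and a $\kappa$-admissible system. Let $\Lambda$ be the lattice dual to $\Lambda^*$, and let $M\subset\R^2\times\R^m/\Lambda$ be the cylinder defined in \S 2. We fix $\delta<1/2$ as in (\ref{eq:fred}). We denote by $\mathcal X$ and $\mathcal Y$ the spaces of functions in $\R\oplus\mathcal C^{2,\alpha}_\delta(M)$ and in $\mathcal C^{0,\alpha}_\delta(M)$ which are even under $Y\mapsto-Y$.

A function of $(p,y)\in S\times\T^N$ is regarded as a function on $M$ by setting $p=(X,k\cdot Y)$ and $y_j=\xi_j\cdot Y$.

\medskip
{\bf The kernel~:} The compact group $\{Y\in\R^m/\Lambda:k\cdot Y\in2\pi\Z\}$ acts on $M$ with quotient $S$. Its group of characters is $\Lambda^*/\Z k$. A function on $M$ therefore decomposes into terms $u(p)\,e^{i\zeta\cdot Y}$, on which $J$ acts as $J_\zeta$. Such a term has integral $0$ unless $\zeta\in\Z k$.

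By (A3), Proposition~\ref{pr:disp} and Lemma~\ref{le:MR}, the kernel of (\ref{eq:fred}) is spanned by $Z$ and by the real and imaginary parts of the $u_{\xi_j}e^{i\xi_j\cdot Y}$. The function $Z$ is odd. By (\ref{eq:par}), the real parts are even and the imaginary parts are odd. So the kernel of $J:\mathcal X\to\mathcal Y$ has the basis $\Psi_1,\ldots,\Psi_N$. Let $\mathcal X'$ and $\mathcal Y'$ be the subspaces which are $L^2$-orthogonal to the $\Psi_j$. Then $J:\mathcal X'\to\mathcal Y'$ is an isomorphism.

By (\ref{eq:short}), only the mode $l=0$ of $h(a)\Psi_j$ contributes to its integral over $M$. So $\int_Mh(a)\Psi_j$ is a fixed positive multiple of $\int_{\T^N}\int_Sh(a)\Psi_j$.

\medskip
{\bf Existence~:} Instead of changing the lattice and the angle, we keep $\R^2\times\R^m/\Lambda$ fixed and change its metric. We use the flat metrics
\[
\mathbf g=dx^2+\beta^2dz^2+\mathbf g_T,
\]
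with $\beta$ close to $1$ and $\mathbf g_T$ a constant metric close to $|dY|^2$. For small $u\in\mathcal X$, let $\mathcal H(u,\mathbf g)$ be the mean curvature, in the metric $\mathbf g$, of the graph $\{P+u(P)\,\nu(P):P\in M\}$. Hyperplanes are minimal for all these metrics, so $\mathcal H$ is a smooth map with values in $\mathcal Y$. At $u=0$ and for the standard metric, its derivative in $u$ is $J$.

Consider the hypersurface given by Proposition~\ref{pr:approx}. The change of variables $Y\mapsto g_s^TY$ preserves $k\cdot Y$ and replaces the frequencies $g_s\xi_j$ by $\xi_j$. It turns the Euclidean metric into a metric $\mathbf g_s$ of the above type. It turns the hypersurface into the graph over $M$ of a function
\[
\hat u(s,a)=s\sum_ja_j\Psi_j+\mathcal O(s^2).
\]
This function is smooth in $(s,a)$ with values in $\mathcal X$. Indeed, $w$ has finitely many modes. By elliptic regularity, up to a constant in the mode $l=0$, they decay at a rate larger than $\delta$, together with all their derivatives in $p$ and in the parameters.

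By Proposition~\ref{pr:approx}~(ii), $\mathcal H(\hat u,\mathbf g_s)=s^3h(a)+\mathcal O(s^4)$. Hence the map
\[
\mathcal N(s,a,v):=s^{-3}\,\mathcal H(\hat u(s,a)+s^3v,\ \mathbf g_s),\qquad v\in\mathcal X',
\]
extends smoothly to $s=0$, with
\[
\mathcal N(0,a,v)=h(a)+Jv .
\]
By Proposition~\ref{pr:approx}~(iii), $h(\mathbf 1)\in\mathcal Y'$, so $\mathcal N(0,\mathbf 1,v_0)=0$ for some $v_0\in\mathcal X'$. The same statement shows that the derivative of $\mathcal N$ in $(a,v)$ at this point is an isomorphism from $\R^N\times\mathcal X'$ onto $\mathcal Y$. The implicit function theorem now gives, for all small $s$, a solution
\[
u_s=s\sum_j\Psi_j+\mathcal O(s^2)\qquad\mbox{of}\qquad\mathcal H(u_s,\mathbf g_s)=0 .
\]
Its graph is smooth by elliptic regularity. It is embedded because $M$ has a tubular neighborhood of uniform width. Since $u_s\in\mathcal X$, it is a Scherk hypersurface of angle $\theta$, invariant under $Y\mapsto-Y$.

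\medskip
{\bf Varying the lattice and the angle~:} Fix $s\neq0$ small. The derivative of $(a,v)\mapsto\hat u(s,a)+s^3v$ is
\[
(\dot a,\dot v)\longmapsto s\sum_j\dot a_j\,(\Psi_j+\mathcal O(s))+s^3\dot v,
\]
which is an isomorphism onto $\mathcal X$. So the derivative of $\mathcal H$ in $u$ at $(u_s,\mathbf g_s)$ is an isomorphism. A second use of the implicit function theorem gives a smooth family of solutions $u$, parameterized by all $\mathbf g$ close to $\mathbf g_s$. In orthonormal coordinates for $\mathbf g$, the angle is $\arctan(\beta\tan\theta)$. Up to rotations, the lattice is an arbitrary lattice close to $(g_s^T)^{-1}\Lambda$.

\medskip
{\bf The solutions are primitive~:} Since $\int_Su_{\xi_j}Z=i\sigma$, the solutions just obtained satisfy
\begin{equation}
\int_Mu\,Z\,e^{-i\xi_j\cdot Y}\neq0,\qquad j=1,\ldots,N .
\label{eq:coef}
\end{equation}
A translation which preserves the graph of $u$ preserves its four asymptotic half hyperplanes, so it has the form $(0,Y_0)$. It maps $M$ into a small neighborhood of $M$. By (\ref{eq:scherk}), $Y_0=Y_*+t_0k$, where $k\cdot Y_*\in2\pi\Z$ and $t_0$ is small.

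Consider how $\int_MuZ$ changes when the graph is translated. The translation by $Y_*$ preserves $M$ and $Z$, so it does not change this integral. Under the translation by $tk$, for $t$ small, the derivative of this integral in $t$ is close to $\int_MZ^2>0$. Therefore $t_0=0$, and $u$ is invariant under $Y_0$. By (\ref{eq:coef}), $\xi_j\cdot Y_0\in2\pi\Z$ for all $j$. Since $k$ and the $\xi_j$ generate $\Lambda^*$, we conclude that $Y_0\in\Lambda$.

\medskip
{\bf End of the proof of Theorem~\ref{th:1}~:} Let $\mathcal U$ be the union of the open sets of lattices and angles obtained in this way, for all $\theta$, together with their images under similarities of $\R^m$. Then (i) holds. Since $(g_s^T)^{-1}\Lambda\to\Lambda$ as $s\to0$, the closure of $\mathcal U_\theta$ contains the lattice $\Lambda$ of each $\kappa$-admissible system. So (ii) follows from Proposition~\ref{pr:lattice}.

Finally, let $\Lambda_0=A_0\Z^m$ be any lattice. The lattices $A_0R\,\Z^m$, for $R\in GL(m,\Q)$, are dense. So those which belong to the nonempty open set $\mathcal U_\theta$ represent infinitely many similarity classes. Each of them has a dilate $\Lambda_1\in\mathcal U_\theta$ which contains $\Lambda_0$. The hypersurface constructed for $\Lambda_1$ has a connected lift to $\R^{n+1}$, whose translation group is exactly $\{0\}\times\Lambda_1$. The quotient of this lift by $\Lambda_0$ is a Scherk hypersurface of angle $\theta$ over $\R^m/\Lambda_0$. Lattices $\Lambda_1$ which are not similar give lifts which are not similar. \hfill$\Box$

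\section{Deformations of the hypersurfaces with one neck}

We now prove Theorem~\ref{th:2}. Let $T=\prod_{i=1}^m\R/2\ell_i\Z$ and let $R_i$ be the reflection $Y_i\mapsto-Y_i$. For each vertex $v\in\prod_i\{0,\ell_i\}$, let $L_v$ be the line $\{z=0,\ Y=v\}$. Given a Scherk hypersurface $\Sigma$ over $T$, with unit normal $\nu$, we set
\[
\Sigma^i:=\Sigma\cap\{0<Y_i<\ell_i\},\qquad\nu_i:=\nu\cdot\del_{Y_i}.
\]
Each $\nu_i$ is an exponentially decaying Jacobi field.

Assume that $\Sigma$ is invariant under all the $R_i$. Then it meets the mirrors $\{Y_i=0\}$, $\{Y_i=\ell_i\}$ and $\{z=0\}$ orthogonally. Otherwise it would be tangent to one of them, would coincide with it locally by symmetry, and would be contained in it by analyticity. This has three consequences.
\begin{itemize}
\item The function $\nu_i$ is odd under $R_i$ and vanishes on $\del\Sigma^i$.
\item $\Sigma^i$ is connected, being the interior of the connected manifold with boundary $\Sigma/R_i$.
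\item $\Sigma$ is transverse to the lines $L_v$. Since the ends stay away from $\{z=0\}$, the number of points of $\Sigma\cap L_v$ does not change under small deformations which keep these symmetries.
\end{itemize}

\begin{definition}
A Scherk hypersurface is \emph{monotone} if, after a translation in $T$ and for a suitable choice of $\nu$~:
\begin{enumerate}
\item[(a)] it is invariant under all the $R_i$;
\item[(b)] $\nu_i>0$ on $\Sigma^i$ for all $i$;
\item[(c)] it meets $L_0$ and no other line $L_v$.
\end{enumerate}
\end{definition}

We will use the following remark. Suppose that a part of $\Sigma$ is the graph of a function $u$ over a hyperplane which contains the $Y$ directions. Then $\nu_i=\pm\,\del_{Y_i}u/\sqrt{1+|\nabla u|^2}$ there. The function $\del_{Y_i}u$ solves an elliptic equation without zeroth order term and tends to $0$ at infinity, so it obeys the maximum principle.

\begin{lemma}
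For $\e$ small enough, $S_\e$ is monotone.
\label{le:start}
\end{lemma}
{\bf Proof~:} We use the following properties of the construction in \cite[Theorem 1, \S 3.4, \S 4.3]{Pac}. The hypersurface $S_\e$ satisfies (a). Its part in $\{|(x,Y)|\leq2\e\}$, dilated by $1/\e$, converges in $\mathcal C^2$ to the corresponding part of the unit $n$-catenoid. The rest consists of two disjoint graphs $z=\pm u(x,Y)$.

Property (c) follows. On the catenoid, $\nu_i$ is the product of $Y_i$ with a positive function. By the $\mathcal C^2$ convergence and the oddness of $\nu_i$, (b) holds in $\{|(x,Y)|\leq2\e\}$. The maximum principle for $\del_{Y_i}u$ extends it to the two graphs. \hfill$\Box$

\begin{lemma}
If one member of a continuous path $(\Sigma_s)$ of Scherk hypersurfaces over $T$ is monotone, then all are.
\label{le:path}
\end{lemma}
{\bf Proof~:} We first show that the set of $s$ for which $\Sigma_s$ is monotone is closed. Since $T$ is compact, we may assume that the translations converge. Then (a) and (c) pass to the limit, and $\nu_i\geq0$ on $\Sigma^i$. If (b) failed, the strong maximum principle would give $\nu_i\equiv0$. The limit would then be invariant under translations in $Y_i$, which contradicts (c).

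We now show that this set is open. Assume that $\Sigma=\Sigma_{s_0}$ satisfies (a), (b) and (c). Choose a vector field $V$ transverse to $\Sigma$ and equivariant under the $R_i$, which far out on each end is the unit normal of the asymptotic hyperplane. For $s$ close to $s_0$, we can write $\Sigma_s=\{P+u_s(P)V(P):P\in\Sigma\}$, where $u_s\to0$ smoothly on compact sets as $s\to s_0$.

Let $\chi\geq0$ be a nonzero compactly supported function on $\Sigma$, invariant under the $R_i$. The matrix $(\int_\Sigma\chi\,\nu_i\nu_j)$ is diagonal and invertible. So, after a small translation of $\Sigma_s$ in $T$, we may assume that
\[
\int_\Sigma\chi\,(V\cdot\nu)\,u_s\,\nu_i=0,\qquad i=1,\ldots,m .
\]

We claim that $f_s:=u_s-u_s\circ R_i$ vanishes for $s$ close to $s_0$. Suppose that this fails along a sequence $s\to s_0$. On the ends, $f_s$ is the difference of two solutions of the minimal surface equation, and it tends to $0$. So $|f_s|$ attains its maximum in a fixed compact set. By elliptic estimates, a subsequence of $(V\cdot\nu)f_s/\sup|f_s|$ converges to a bounded Jacobi field $f\neq0$. This field is odd under $R_i$ and satisfies $\int_\Sigma\chi f\nu_i=0$. Being bounded and odd, it decays exponentially, hence $f\in H^1_0(\Sigma^i)$.

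Since $\nu_i>0$, the quadratic form of $J$ is nonnegative on $H^1_0(\Sigma^i)$. Every nonzero Jacobi field in this space is therefore a first eigenfunction. As $\Sigma^i$ is connected, $f$ is a multiple of $\nu_i$. This contradicts $\int_\Sigma\chi f\nu_i=0$, and the claim is proved.

Thus $\Sigma_s$ satisfies (a), and then (c). By Hopf's lemma, $\nu_i$ has a nonzero normal derivative along $\del\Sigma^i$. So (b) holds for $\Sigma_s$ on any given compact set, when $s$ is close to $s_0$. The maximum principle extends it to the ends. \hfill$\Box$

\medskip
In the last step we use the sheeting theorem \cite[Theorem 1]{SS} in the following form, which is valid in all dimensions. Assume that smooth, properly embedded, stable minimal hypersurfaces of a ball converge as varifolds to a positive multiple of a hyperplane through its center. Then, near the center, they are eventually nonempty unions of graphs over a fixed disc of this hyperplane.

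\begin{lemma}
The angles of the monotone hypersurfaces over $T$ are bounded away from $\pi/2$.
\label{le:bound}
\end{lemma}
{\bf Proof~:} Since $m\geq2$, we can consider the two dimensional strip
\[
\Pi:=\{x\in\R,\ z=0,\ Y=(Y_1,\ell_2,0,\ldots,0),\ 0\leq Y_1\leq\ell_1\}.
\]
We first check that a monotone hypersurface $\Sigma$, translated so as to satisfy (a)--(c), does not meet $\Pi$. The boundary of a rectangle $\Pi\cap\{x_0\leq x\leq x_1\}$ has algebraic intersection number $0$ with $\Sigma$. By (c), the two sides parallel to the $x$-axis miss $\Sigma$. So does the side $x=x_1$, for $x_1$ large. By (b), all intersections on the side $x=x_0$ are transverse and have the same sign. So there are none, whatever $x_0$ is.

Suppose now that $\Sigma_j$ are monotone, with angles $\theta_j\to\pi/2$. We translate $\Sigma_j$ along the $x$-axis so that it contains the origin. This is possible by (c), and it preserves $\Pi$. The function $x$ is harmonic and proper on $\Sigma_j$. Its flux through a level set can be computed on the ends, and is equal to $2\cos\theta_j\,\mathrm{vol}(T)$. By the coarea formula,
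\[
\int_{\Sigma_j\cap\{|x|<1\}}|\nabla x|^2=4\cos\theta_j\,\mathrm{vol}(T)\longrightarrow0 .
\]

The lifts of the $\Sigma_j$ to $\R^{n+1}$ have density $2$ at infinity. By the monotonicity formula, their areas are locally uniformly bounded. A subsequence therefore converges in $\{|x|<1\}$ to a stationary integral varifold, whose support contains the origin. Its tangent planes are almost everywhere orthogonal to the $x$-axis. By stationarity, it is invariant under all translations orthogonal to this axis. So it is a locally finite sum of hyperplanes $\{x=\mathrm{const}\}$, and $\{x=0\}$ is one of them.

Let $P$ be the point of $\Pi$ with $x=0$ and $Y_1=\ell_1/2$. In a small ball centered at $P$, the $\Sigma_j$ are stable, because $\nu_1$ is a positive Jacobi field there. By the sheeting theorem, for $j$ large, $\Sigma_j$ contains a graph over a disc of $\{x=0\}$ centered at $P$. So $\Sigma_j$ meets the line through $P$ parallel to the $x$-axis. This line lies in $\Pi$, which is a contradiction. \hfill$\Box$

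\medskip
Theorem~\ref{th:2} follows from Lemmas~\ref{le:start}, \ref{le:path} and \ref{le:bound}.

\end{document}
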